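\documentclass{amsart}

\title{On stunted cyclic polytopes and the cyclic bar construction of a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sma}{\wedge}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We prove Hesselholt's conjecture about the simplicial complexes which control the algebraic $K$-theory of the cuspidal curve $y^a=x^b$. We show that the projection to the stunted regular cyclic polytope induces an equivariant homotopy equivalence from each complex to a join of circles and finite sets. We also determine the equivariant homotopy type of the cyclic bar construction for toric hypersurfaces $x^f=y^g$ in any number of variables.
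\end{abstract}

\maketitle

\section{Introduction}
Let $A=\Bbbk[x,y]/(x^b-y^a)$, where $\Bbbk$ is a ring and $1<a<b$ are relatively prime. This is the monoid algebra of the submonoid $\langle a,b\rangle$ of $\bN=\{0,1,2,\ldots\}$. Trace methods express the difference between $K(A)$ and $K(\Bbbk[\bN])$ in terms of the $S^1$-space
\[
 B^{cy}(\bN)/B^{cy}(\langle a,b\rangle)\cong\bigvee_{m\geq 1}S^1_+\sma_{C_m}X(a,b,m).
\]
Here $X(a,b,m)=\Delta^{m-1}/\Sigma(a,b,m)$, with $\Sigma(a,b,m)$ as in Definition \ref{d:sigma} below.

Hesselholt predicted the homotopy type of this space in \cite{He14}. Fix integers $c$ and $d$ with $ad-bc=1$, and put $\alpha=cm/a$ and $\beta=dm/b$. Let $\bC(n)$ be the representation in which $z\in C_m$ acts by $z^n$, and let
\[
 Y(a,b,m)=\wt C_a\sma S^{\lambda}\sma\wt C_b,\qquad \lambda=\bigoplus_{\alpha<n<\beta}\bC(n).
\]
The space $\wt C_a$ is the mapping cone of $(C_a)_+\to S^0$, with $C_m$ acting through the $(m/a)$th power map. It is omitted if $a\nmid m$, and the same conventions apply to $\wt C_b$. Then \cite[Conjecture B]{He14} asserts that there are pointed $C_m$-maps
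\[
 u(a,b,m):X(a,b,m)\to Y(a,b,m)
\]
with the following properties.
\begin{enumerate}
\item If $m=st$, the restriction of $u(a,b,m)$ to $C_s$-fixed points agrees up to homotopy with $u(a,b,t)$, under the canonical identifications.
\item The map $S^1_+\sma_{C_m}u(a,b,m)$ is an isomorphism on integral homology.
\end{enumerate}
Hesselholt verified this when $\lambda=0$, and when $\dim_\bC\lambda=1$ and neither $a$ nor $b$ divides $m$. Assuming it in general, he computed $K_*(A,(x,y))$ for regular $\mathbb{F}_p$-algebras $\Bbbk$.

The $K$-groups have since been found by methods which go around the conjecture. Angeltveit \cite{An19} computed the homology of $\Sigma(a,b,m)$ and showed that the suspension spectra of $X(a,b,m)$ and $Y(a,b,m)$ become equivalent after $p$-completion and restriction to the Sylow $p$-subgroup of $C_m$. Hesselholt and Nikolaus \cite{HeNi20} treated perfect $\mathbb{F}_p$-algebras using only Hochschild chains; see Riggenbach \cite{Ri22} for perfectoid base rings.

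Although the closing remark of \cite{HeNi20} cites \cite{An19} for the conjecture, the introduction of \cite{An19} states that only the stable $p$-complete version is proved there. In \cite[Section 2]{An19} Angeltveit also announces a construction of an equivariant map $X(a,b,m)\to Y(a,b,m)$ by Fourier analysis, and reports that he could not show it to be an equivalence. The details are deferred to a paper in preparation, which we have not seen.

We prove the conjecture, and we do so before suspending and before inducing up to $S^1$. The statement involves the following objects. Write $\e(t)=\exp(2\pi\sqrt{-1}\,t)$, and regard $\Delta^{m-1}$ as the space of probability measures on $\bZ/m$, with $\e(1/m)\in C_m$ acting by $v\mapsto v+1$.

\begin{defn}\label{d:sigma}
For a non-empty subset $\sigma\subset\bZ/m$, let $\wt\sigma\subset\bZ$ be its preimage. The \emph{gaps} of $\sigma$ are the differences between consecutive elements of $\wt\sigma$, counted over one period. The complex $\Sigma=\Sigma(a,b,m)\subset\Delta^{m-1}$ consists of the faces all of whose gaps lie in $\langle a,b\rangle$.
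\end{defn}

\begin{defn}\label{d:U}
Let $J=[\alpha,\beta]\cap\bZ$, so that $\alpha\in J$ if and only if $a\mid m$, and $\beta\in J$ if and only if $b\mid m$. For $n\in J$ define subsets of $\bC(n)$ by
\[
 (O_n,Z_n)=\begin{cases}
 (S^1,\{0\}) & \textnormal{if $\alpha<n<\beta$,}\\
 (C_a,\{z\mid z^a\in\bR_{\leq0}\}) & \textnormal{if $n=\alpha$,}\\
 (C_b,\{z\mid z^b\in\bR_{\leq0}\}) & \textnormal{if $n=\beta$.}
 \end{cases}
\]
Let $U=U(a,b,m)$ be the complement of $\prod_{n\in J}Z_n$ in $\bigoplus_{n\in J}\bC(n)$, and define
\[
 \Phi:\Delta^{m-1}\to\bigoplus_{n\in J}\bC(n),\qquad \Phi_n(\mu)=\sum_{v\in\bZ/m}\mu(v)\,\e(nv/m).
\]
\end{defn}

The map $\Phi$ is taken from \cite[Section 6]{He14}, where its image is called the \emph{stunted regular cyclic polytope}.

\begin{lettertheorem}\label{t:main}
For every $m\geq1$ the map $\Phi$ restricts to a $C_m$-equivariant homotopy equivalence $\Sigma(a,b,m)\to U(a,b,m)$. Both spaces are $C_m$-equivariantly homotopy equivalent to the join $O$ of the spaces $O_n$, $n\in J$.
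\end{lettertheorem}

\begin{cor}\label{c:conj}
Hesselholt's conjecture holds. The maps $u(a,b,m)$ can be chosen to be $C_m$-equivariant homotopy equivalences which satisfy \textnormal{(1)} strictly.
\end{cor}

For example, $\Sigma(2,3,m)$ is the independence complex of the $m$-cycle. If we forget the action we recover Kozlov's result \cite{Ko99} that this is a wedge of two spheres when $3\mid m$ and a single sphere otherwise.

The description as a join extends to more variables. Let $P$ and $Q$ be disjoint finite sets, and let $f\in\bN^P$ and $g\in\bN^Q$ be non-zero vectors whose entries, taken together, have no common factor. Let $\Pi$ be the image of $\bN^{P\sqcup Q}$ in $G=\bZ^{P\sqcup Q}/\bZ(f,-g)$. Its monoid algebra is the coordinate ring of the hypersurface $x^f=y^g$. For $\omega\in\bN^{P\sqcup Q}$ let $T_\omega$ be the coordinate subtorus $(\bR/\bZ)^{\supp\omega}$ of $(\bR/\bZ)^{P\sqcup Q}$, with $\e(\theta)\in S^1$ acting by translation by $\theta\omega$.

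\begin{lettertheorem}\label{t:binomial}
Let $w\in\Pi$ be non-zero. The weight $w$ part of $B^{cy}(\Pi)$ is $S^1$-equivariantly weakly equivalent to the fiberwise join, over $G\otimes\bR/\bZ$, of the tori $T_\omega$ with $\omega\mapsto w$.
\end{lettertheorem}

The fiberwise join is the subspace of the join consisting of those $\sum t_\omega z_\omega$ for which all $z_\omega$ with $t_\omega>0$ have the same image in $G\otimes\bR/\bZ$.

\subsection*{Proof strategy}
Our starting point is Angeltveit's proof \cite{An15} of a conjecture of Hesselholt and Madsen \cite{HeMa97} about the space $\Delta^{j-1}/C_j\cdot\Delta^{j-a}$, which arises for truncated polynomial rings. The idea there is that the projection to a cyclic polytope restricts on fixed points to a projection of the same kind. This leaves a non-equivariant problem, which he solves by a combinatorial homology calculation.

We use both the reduction and the calculation. The reduction applies to $\Phi$ without change. To bring in the calculation we filter $\Sigma$ so that each layer is a family of copies of $\Delta^{j-1}/C_j\cdot\Delta^{j-a}$ parametrized by $O_n$. The difficulty is that $\Phi$ does not take this filtration to the evident filtration of $U$. We repair this by allowing the atoms of a measure to slide around the circle, through a convex set of positions. A count of sign changes shows that the Fourier coefficients stay in $U$ while they do so.

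\subsection{Organization}
Section \ref{s:signs} contains the lemma on sign changes, and Section \ref{s:cyclic} puts the result of \cite{An15} in the form we need. The filtration is constructed in Section \ref{s:paths}. Theorem \ref{t:main} and Corollary \ref{c:conj} are proved in Section \ref{s:stunted}. Section \ref{s:binomial}, which is independent of the others, proves Theorem \ref{t:binomial}.

\section{Sign changes and Fourier coefficients}\label{s:signs}
A real function whose low Fourier coefficients vanish must change sign often. The next lemma combines the classical argument for this, familiar from the Sturm--Hurwitz theorem, with an average over directions as in Crofton's formula.

\begin{lemma}\label{l:signs}
Let $p<q$ be integers. Let $\phi:\bR\to\bR$ be continuous and piecewise linear with slopes in $[p,q]$, and suppose $\phi(t+1)=\phi(t)+n$ for an integer $n<q$. Let $\nu$ be a finitely supported probability measure on $\bR/\bZ$ such that
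\[
 \int\e(kt-\phi(t))\,d\nu(t)=0\qquad\textnormal{for all integers $p<k<q$.}
\]
Then $p$ is one of the slopes of $\phi$, and $\e(pt-\phi(t))$ is constant on $\supp\nu$.
\end{lemma}

\begin{proof}
Put $M=q-p$ and $\psi(t)=2\phi(t)-(p+q)t$, so that $|\psi'|\leq M$. For $\theta\in\bR$ let $f_\theta(t)=\sin\pi(\psi(t)-\theta)$. Then $f_\theta(t+1)=(-1)^Mf_\theta(t)$.

The hypothesis says that $\int\e(\kappa t)\e(-\psi(t)/2)\,d\nu=0$ for all $\kappa\in M/2+\bZ$ with $|\kappa|<M/2$. If $s<M$ and $s\equiv M\pmod2$, any product $g(t)=\prod_{l=1}^s\sin\pi(t-t_l)$ is a linear combination of these $\e(\kappa t)$. As $g$ is real, we get
\begin{equation}\label{eq:orth}
 \int gf_\theta\,d\nu=0\qquad\textnormal{for all $\theta$.}
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $f_\theta$ has finitely many zeros in $[0,1)$ and changes sign at fewer than $M$ of them, then $f_\theta$ vanishes on $\supp\nu$.
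\end{itemize}
Indeed, the number of sign changes has the parity of $M$, so we may take them as the $t_l$. Then $gf_\theta$ does not change sign and has the same zeros as $f_\theta$, and $(*)$ follows from \eqref{eq:orth}.

Let $N(\theta)$ be the number of zeros of $f_\theta$ in $[0,1)$. Outside finitely many classes of $\theta$ modulo $\bZ$, this number is finite and $f_\theta$ has no zero on $\supp\nu$. For such $\theta$ we have $N(\theta)\geq M$ by $(*)$. Summing over the linear pieces of $\psi$ gives
\[
 M\leq\int_0^1N(\theta)\,d\theta=\int_0^1|\psi'(t)|\,dt\leq M.
\]
Hence $N(\theta)=M$ for almost all $\theta$, and every slope of $\psi$ is $\pm M$. So every slope of $\phi$ is $p$ or $q$, and $p$ occurs because $n<q$. If $q$ does not occur we are done.

Otherwise $\psi$ has a strict local extremum. Let $\theta$ be its value there. Suppose $f_\theta$ has $s$ zeros in $[0,1)$ at which it changes sign and $s'$ at which it does not, so $s'\geq1$. For small $\epsilon>0$ each of these zeros contributes $2$ to $N(\theta+\epsilon)+N(\theta-\epsilon)$. Therefore $s+s'=M$ and $s<M$. By $(*)$ we have $\psi\in\theta+\bZ$ on $\supp\nu$, and $f_{\theta-1/2}=\pm1$ there.

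The support of $\nu$ divides a period into intervals. Consider those at whose two ends $f_{\theta-1/2}$ has opposite signs. Their number has the parity of $M$. If it were less than $M$, we could choose one $t_l$ in the interior of each, and $gf_{\theta-1/2}$ would be non-zero of constant sign on $\supp\nu$, contradicting \eqref{eq:orth}. So there are at least $M$ of them. Across each one $\psi$ changes by at least $1$ in absolute value, so each has length at least $1/M$. It follows that $\supp\nu$ consists of $M$ equally spaced points, and that $\psi$ changes by $\pm1$ from one to the next. Then $\phi(t)-pt=(\psi(t)+Mt)/2$ changes by $0$ or $1$.
\end{proof}

\section{Cyclic polytopes}\label{s:cyclic}
Fix $j\geq1$ and let $r=\lfloor j/a\rfloor$. Let $D_j\subset\Delta^{j-1}$ be the complex of faces having a gap of length at least $a$. This is $C_j\cdot\Delta^{j-a}$ in the notation of \cite{An15}, and it is empty if $j<a$. Define
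\[
 \Theta:\Delta^{j-1}\to\bC^r,\qquad\Theta_k(\nu)=\sum_{y\in\bZ/j}\nu(y)\,\e(-ky/j)\quad(1\leq k\leq r).
\]
Let $Z\subset\bC^r$ be $\{0\}$ if $a\nmid j$, and $\{(0,\ldots,0,z)\mid z^a\in\bR_{\leq0}\}$ if $a\mid j$.

The following is an unsuspended form of \cite[Theorem 3.6]{An15}. For $a\nmid j$ it can also be found in \cite[Section 5]{AAFPP}. We include the deduction because we need this particular target.

\begin{prop}\label{p:cyclic}
The map $\Theta$ restricts to a homotopy equivalence $D_j\to\bC^r\setminus Z$.
\end{prop}

\begin{proof}
Both spaces are empty if $r=0$, so let $r\geq1$. Regard $\nu\in D_j$ as a measure on $\bR/\bZ$ via $y\mapsto y/j$. Choose an open arc of length $a/j$ missing its support. Let $\phi$ have slope $-j/a$ on this arc and take integer values elsewhere, so that $\phi(t+1)=\phi(t)-1$. If $\Theta(\nu)\in Z$, then Lemma \ref{l:signs} applies with $p=-\lceil j/a\rceil$ and $q=0$. It gives $a\mid j$ and $\Theta_r(\nu)\in C_a$, a contradiction. Hence $\Theta(D_j)$ misses $Z$.

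If $a=2$ then $D_j=\partial\Delta^{j-1}$. By Fourier inversion $\Theta$ embeds $\Delta^{j-1}$ as a neighborhood of $0$ in the orthogonal complement of the real subspace $Z$, and the result follows. Assume from now on that $a\geq3$.

The space $\bC^r\setminus Z$ is homotopy equivalent to $S^{2r-1}$ if $a\nmid j$, and to a wedge of $a-1$ copies of $S^{2r-2}$ if $a\mid j$. By \cite[Proposition 3.4]{An15} the complex $D_j$ has the same homology groups, and by \cite[Section 3]{AAFPP}, where it is called $\mathcal N(j,j-a)$, it has the same homotopy type. A map between two such spaces which is surjective on homology is a homotopy equivalence. So it is enough to find a subcomplex $K\subset D_j$ for which $K\to\bC^r\setminus Z$ is a homotopy equivalence.

Since $j>2r$, the image of $\Theta$ is a cyclic polytope $C$ of dimension $2r$ with $0$ in its interior. By Gale's evenness criterion \cite{Ga63} it is simplicial, and its facets are the unions of $r$ disjoint pairs $\{y,y+1\}\subset\bZ/j$. We regard $\partial C$ as a subcomplex of $\Delta^{j-1}$ and put $K=D_j\cap\partial C$.

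The $r$ gaps between the pairs of a facet add up to $j-r$. If $a\nmid j$ this exceeds $r(a-1)$, so one of them is at least $a$ and $K=\partial C$, as required. If $a\mid j$, the only facets not in $D_j$ are the $a$ facets $\{y,y+1\}+a\bZ$, and their proper faces do lie in $D_j$. Their barycenters are the points
\[
 \big(0,\ldots,0,\cos(\pi/a)\,\e(-(2y+1)/2a)\big),
\]
one on each of the $a$ rays of $Z$. Hence $K$ is a deformation retract of $\partial C\setminus Z$, which is a deformation retract of $\bC^r\setminus Z$.
\end{proof}

\section{Lattice paths}\label{s:paths}
For an integer $g$ let $\bar y(g)\in\{0,\ldots,a-1\}$ be the residue of $-cg$ modulo $a$. If $g=ax+by$ then $y\equiv\bar y(g)\pmod a$. Hence $g\in\langle a,b\rangle$ if and only if $b\,\bar y(g)\leq g$. Note also that $\bar y(g+g')\leq\bar y(g)+\bar y(g')$.

\begin{defn}
The \emph{type} of a face $\sigma$ of $\Sigma$ with gaps $g_1,\ldots,g_N$ is
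\[
 n(\sigma)=\alpha+\frac1a\sum_{l=1}^N\bar y(g_l).
\]
For $t\in\bR$ let $F_t$ be the union of the faces of type at most $t$.
\end{defn}

The sum is congruent to $-cm$ modulo $a$ and lies between $0$ and $m/b=a(\beta-\alpha)$, so $n(\sigma)\in J$. By subadditivity the type does not increase on passing to a subface. A face has type $\alpha$ if and only if all its gaps are divisible by $a$. If it has type $\beta$ then all its gaps are divisible by $b$.

For the rest of this section fix $n\in J$ with $n>\alpha$, and put
\[
 i=b(\beta-n),\qquad j=a(n-\alpha).
\]
These are integers with $i\geq0$, $j\geq1$ and $ai+bj=m$.

\begin{defn}
Let $\wt L$ be the simplicial complex with vertex set $\bZ^2/\bZ(i,j)$ whose faces are the subsets with preimage in $\bZ^2$ a chain for the coordinatewise order. Let $\wt L'$ be the subcomplex of faces for which the $y$-coordinate jumps by at least $a$ between two consecutive members of the chain.
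\end{defn}

The function $h(x,y)=(jx-iy)/m$ is well defined on vertices. Let $H:\wt L\to\bR$ be its linear extension. Two vertices of a face have representatives with $(x,y)\leq(x',y')\leq(x+i,y+j)$, so
\begin{equation}\label{eq:osc}
 |H(\xi)-h(x,y)|\leq ij/m
\end{equation}
whenever the point $\xi$ and the vertex $(x,y)$ lie in a common face.

Translation by $(b,-a)$ adds $1$ to $H$. It therefore generates a free action of $\bZ$ on the faces of $\wt L$. There are finitely many orbits, since only finitely many vertices have $h$ in a given bounded set. We write $(L,L')$ for the quotient of $(\wt L,\wt L')$, which is a finite CW pair.

\begin{lemma}\label{l:pushout}
The formula $(x,y)\mapsto ax+by$ defines a map $\pi:(L,L')\to(F_n,F_{n-1})$, and $F_n=F_{n-1}\cup_{L'}L$.
\end{lemma}

\begin{proof}
The function $ax+by$ is strictly increasing on a chain. So it maps the chain of a face of $\wt L$ bijectively onto $\wt\sigma$ for some $\sigma\subset\bZ/m$. A step $(x_l,y_l)$ of the chain gives the gap $g_l=ax_l+by_l\in\langle a,b\rangle$, and $\bar y(g_l)\leq y_l$ with equality if and only if $y_l<a$. Since $\sum y_l=j$, we get $n(\sigma)\leq n$, with equality if and only if the face is not in $\wt L'$.

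Conversely, let $\sigma$ have type $n$. Each gap is uniquely of the form $ax_l+by_l$ with $x_l\geq0$ and $0\leq y_l<a$, and these steps add up to $(i,j)$. So $\sigma$ has a lift, determined by the lift of one element of $\wt\sigma$, and this is unique up to a multiple of $(b,-a)$. Hence $F_{n-1}\cup_{L'}L\to F_n$ is a continuous bijection from a compact space to a Hausdorff space.
\end{proof}

Let $\eta:\wt L\to\Delta^{j-1}$ be the simplicial map $(x,y)\mapsto y\bmod j$. Then $\wt L'=\eta^{-1}(D_j)$.

\begin{lemma}\label{l:bundle}
The map $\e(H):(L,L')\to O_n$ is a fiber bundle of pairs. Its fibers are identified with the non-empty level sets of $H$, and $\eta$ maps each of these by a homotopy equivalence of pairs to $(\Delta^{j-1},D_j)$.
\end{lemma}

\begin{proof}
If $i=0$ then $n=\beta$, the coordinate $x$ is constant on each face, and $h=x/b$. So $(H,\eta)$ identifies $\wt L$ with $\frac1b\bZ\times\Delta^{j-1}$, which proves the lemma in this case.

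Suppose $i>0$, and let $\chi:\wt L\to\Delta^{i-1}$ be induced by $x\bmod i$. It suffices to show that
\[
 (H,\chi,\eta):\wt L\to\bR\times\Delta^{i-1}\times\Delta^{j-1}
\]
is a homeomorphism, for then $(L,L')$ is the mapping torus of an automorphism of $\Delta^{i-1}\times(\Delta^{j-1},D_j)$.

Given $\xi\in\wt L$, run through its chain, stopping at each point for a time equal to its barycentric coordinate. This identifies points of $\wt L$ with pairs of non-decreasing right continuous functions $x,y:\bR\to\bZ$ satisfying $x(t+1)=x(t)+i$ and $y(t+1)=y(t)+j$, up to a common translation of $t$. To give $x$ up to translation is the same as to give $\chi(\xi)$, and to give $y$ up to translation is the same as to give $\eta(\xi)$. Moreover
\[
 H(\xi)=\frac1m\int_0^1\big(jx(t)-iy(t)\big)\,dt,
\]
and replacing $x(t)$ by $x(t+s)$ adds $ijs/m$ to this number. Hence $(H,\chi,\eta)$ is a continuous bijection. It is proper by \eqref{eq:osc}, so it is a homeomorphism.
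\end{proof}

\section{Stunted cyclic polytopes and a conjecture of Hesselholt}\label{s:stunted}
We filter $U$ by the open sets
\[
 U_t=\{z\mid z_k\notin Z_k\textnormal{ for some $k\in J$ with $k\leq t$}\}.
\]
In general $\Phi(F_t)$ is not contained in $U_t$, so we replace $F_t$ by an equivalent space on which the atoms are allowed to move.

\begin{defn}\label{d:placement}
Let $\alpha\leq t\leq\beta$. A \emph{$t$-placement} of a face $\sigma$ of $\Sigma$ is a non-decreasing function $\tau:\wt\sigma\to\bR$ such that
\begin{itemize}
\item[(i)] $\tau(v+m)=\tau(v)+1$ and $|\tau(v)-v/m|\leq1$;
\item[(ii)] $\bar y(v'-v)\leq a(t-\alpha)\big(\tau(v')-\tau(v)\big)$ for consecutive $v<v'$ in $\wt\sigma$;
\item[(iii)] $\tau(v)=v/m$ if $\sigma$ has type $\beta$.
\end{itemize}
Let $E_t$ be the set of pairs $(\mu,\tau)$ with $\mu\in\Sigma$ and $\tau$ a $t$-placement of $\supp\mu$. For $t<\alpha$ let $E_t$ be empty.
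\end{defn}

The $t$-placements of $\sigma$ form a compact convex polytope, possibly empty, which grows with $t$. Summing (ii) over a period shows that it is empty unless $n(\sigma)\leq t$. By subadditivity of $\bar y$ and monotonicity of the type, a $t$-placement restricts to a $t$-placement of every subface. The \emph{standard placement} $\tau(v)=v/m$ is always a $\beta$-placement, since $b\,\bar y(g)\leq g$ for each gap $g$.

We embed $E_t$ in $\bR^{2m}$ using the coordinates $\mu(v)$ and $\mu(v)(\tau(v)-v/m)$, the latter being $0$ off the support. Then $E_t$ is the union, over the faces $\sigma$, of polynomial images of the product of the closed simplex $\sigma$ with its polytope of $t$-placements. So $E_t$ is compact and semialgebraic, hence triangulable, and it is a quotient of the disjoint union of these products. In particular we get continuous functions
\begin{equation}\label{eq:Phi}
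 \Phi_k(\mu,\tau)=\sum_{v\in\supp\mu}\mu(v)\,\e\big(cv/a+(k-\alpha)\tau(v)\big),\qquad k\in J.
\end{equation}
Each summand is independent of the representative of $v$ in $\bZ$. For the standard placement we recover $\Phi_k(\mu)$.

For $n\in J$ let $E_n'\subset E_n$ be the preimage of $F_{n-1}$.

\begin{lemma}\label{l:filtered}
We have $\Phi(E_t)\subset U_t$ for $t\leq\beta$, and $\Phi(E_n')\subset U_{n-1}$ for $n\in J$.
\end{lemma}

\begin{proof}
Let $(\mu,\tau)\in E_t$ and $\sigma=\supp\mu$. If $n(\sigma)=\beta$ then $t=\beta$, the placement is standard and all gaps are divisible by $b$. So $\Phi_\beta(\mu,\tau)=\e(dv/b)$ for any $v\in\sigma$, and this is not in $Z_\beta$.

Now suppose $n(\sigma)<\beta$. We claim that $\Phi(\mu,\tau)\in U_{q-1}$ for every integer $q\geq t$ with $n(\sigma)\leq q-1<\beta$. This gives the first statement on taking $q=\lfloor t\rfloor+1$ if $t<\beta$ and $q=\lceil\beta\rceil$ if $t=\beta$. It gives the second on taking $q=t=n$.

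Choose integers $y_v\equiv-cv\pmod a$ for $v\in\wt\sigma$ so that $y_{v'}-y_v=\bar y(v'-v)$ for consecutive $v<v'$. Define $\phi$ by
\[
 \phi(\tau(v))=\alpha\tau(v)+y_v/a
\]
and linear interpolation. By (ii) this is well defined, also when $\tau(v)=\tau(v')$, and the slopes lie in $[\alpha,t]$. The function $\phi$ increases by $n(\sigma)<q$ over a period, and
\[
 \Phi_k(\mu,\tau)=\sum_v\mu(v)\,\e\big(k\tau(v)-\phi(\tau(v))\big).
\]
If the claim fails, this sum vanishes for all integers $\alpha<k<q$. Apply Lemma \ref{l:signs} with $p=\lfloor\alpha\rfloor$ to the image of $\mu$ under $\tau$. As $p$ is a slope of $\phi$ we must have $p=\alpha$, and the lemma says that $\e(cv/a)$ is constant on $\sigma$. So $\Phi_\alpha(\mu,\tau)\in C_a$. Since $\alpha\leq q-1$, this puts $\Phi(\mu,\tau)$ in $U_{q-1}$ after all.
\end{proof}

The next placement straightens a lattice path to a line. It is what makes the map $\Theta$ of Section \ref{s:cyclic} appear.

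\begin{lemma}\label{l:straight}
Let $n\in J$ with $n>\alpha$, and use the notation of Section \ref{s:paths}. Then $\pi$ lifts to a map $S:(L,L')\to(E_n,E_n')$ such that for $\xi\in\wt L$ and $1\leq k\leq\lfloor j/a\rfloor$ we have
\[
 \Phi_n(S\xi)=\e(H(\xi)),\qquad
 \Phi_{n-k}(S\xi)=\e\big((1-ka/j)H(\xi)\big)\,\Theta_k(\eta(\xi)).
\]
\end{lemma}

\begin{proof}
Let $\xi$ lie in a closed face of $\wt L$. For $(x,y)$ in the chain of that face and $v=ax+by$, put
\[
 \tau_\xi(v)=\frac{aH(\xi)+y}{j}.
\]
This is non-decreasing and increases by $1$ over a period. Since $v/m=(ah(x,y)+y)/j$, the estimate \eqref{eq:osc} gives $|\tau_\xi(v)-v/m|\leq ai/m\leq1$. This proves (i). It also proves (iii), because type $\beta$ occurs only if $n=\beta$, and then $i=0$. Condition (ii) for $t=n$ reads $\bar y(v'-v)\leq y'-y$, which we saw in the proof of Lemma \ref{l:pushout}.

The placement $\tau_\xi$ depends continuously on $\xi$, is compatible with passing to subfaces, and is unchanged under translation by $(b,-a)$. So $S\xi=(\pi\xi,\tau_\xi)$ defines a lift. Finally $cv/a\equiv-y/a\pmod\bZ$ and $n-k-\alpha=(j-ka)/a$, so the exponent in \eqref{eq:Phi} for the index $n-k$ is congruent to
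\[
 -\frac ya+\frac{j-ka}{a}\cdot\frac{aH(\xi)+y}{j}=\Big(1-\frac{ka}j\Big)H(\xi)-\frac{ky}j.
\]
This holds for $k=0$ as well, and gives both formulas.
\end{proof}

\begin{lemma}\label{l:forget}
The projections $E_t\to F_t$ and $E_n'\to F_{n-1}$ are homotopy equivalences.
\end{lemma}

\begin{proof}
A face of type $n$ has an $n$-placement. For $n=\alpha$ the standard one will do, and for $n>\alpha$ one is provided by Lemmas \ref{l:pushout} and \ref{l:straight}. So the fibers are non-empty convex polytopes. Now use Smale's theorem \cite{Sm57}, by which a continuous surjection of compact polyhedra with contractible and locally contractible fibers is a homotopy equivalence.
\end{proof}

\begin{prop}\label{p:induction}
For each $n\in J$ the map $\Phi:E_n\to U_n$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Suppose first that $n=\alpha$. The complex $F_\alpha$ is the disjoint union of $a$ simplices, one for each residue class of $v$ modulo $a$. So $E_\alpha$ has $a$ contractible components, on which $\Phi_\alpha$ takes the $a$ distinct values $\e(cv/a)$. The space $U_\alpha$ has $a$ convex components, one for each of these values, and the result follows.

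Now let $n>\alpha$. We may assume that $E_{n-1}\to U_{n-1}$ is a homotopy equivalence, by induction if $n-1\in J$ and because both spaces are empty otherwise. The inclusion $E_{n-1}\subset E_n'$ is a homotopy equivalence by Lemma \ref{l:forget}, and hence so is $\Phi:E_n'\to U_{n-1}$.

Let $V=\{z\mid z_n\notin Z_n\}$. By Lemmas \ref{l:bundle}, \ref{l:filtered} and \ref{l:straight}, the maps $\Phi$ and $\Phi S$ define a map from the left square to the right square below.
\[
\xymatrix{
 L'\ar[r]\ar[d]_S & L\ar[d]^S & & V\cap U_{n-1}\ar[r]\ar[d] & V\ar[d]\\
 E_n'\ar[r] & E_n & & U_{n-1}\ar[r] & U_n
}
\]
The left square is a homotopy pushout by Lemmas \ref{l:pushout} and \ref{l:forget}. The right square is one because $V$ and $U_{n-1}$ form an open cover of $U_n$. It remains to show that $L\to V$ and $L'\to V\cap U_{n-1}$ are homotopy equivalences.

Let $r$ and $Z$ be as in Section \ref{s:cyclic} for $j=a(n-\alpha)$. The elements of $J$ below $n$ are $n-1,\ldots,n-r$, and $n-r=\alpha$ if and only if $a\mid j$. Hence $Z=Z_{n-1}\times\cdots\times Z_{n-r}$. Forgetting the coordinates above $n$ gives a homotopy equivalence of pairs
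\[
 (V,V\cap U_{n-1})\to(\bC\setminus Z_n)\times(\bC^r,\bC^r\setminus Z).
\]
The inclusion $O_n\subset\bC\setminus Z_n$ is also a homotopy equivalence, so we are left with the map
\[
 (L,L')\to O_n\times(\bC^r,\bC^r\setminus Z)
\]
described in Lemma \ref{l:straight}. It is a map of bundles over $O_n$. On a fiber it is the composite of $\eta$, $\Theta$ and a diagonal unitary transformation. That transformation preserves $Z$, because its last entry is $1$ when $j=ra$. By Lemma \ref{l:bundle} and Proposition \ref{p:cyclic} the map is a homotopy equivalence on the fibers of both $L$ and $L'$, and therefore on their total spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first ignore the action. If $J$ is empty then so are $\Sigma$ and $U$. Otherwise let $n=\max J$. Then $F_n=F_\beta=\Sigma$ and $U_n=U_\beta=U$. By Lemma \ref{l:forget}, the inclusion $E_n\subset E_\beta$ and the section $\Sigma\to E_\beta$ given by the standard placement are homotopy equivalences. Lemma \ref{l:filtered} and Proposition \ref{p:induction} now show that $\Phi$ maps $\Sigma$ to $U$ by a homotopy equivalence.

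We pass to the equivariant statement as in \cite{An15}. Let $m=st$. Pushing forward along $\bZ/m\to\bZ/t$ identifies the $C_s$-fixed measures with $\Delta^{t-1}$ and does not change the preimage of the support in $\bZ$. So $\Sigma(a,b,m)^{C_s}\cong\Sigma(a,b,t)$. The summands of $\bigoplus_{n\in J}\bC(n)$ fixed by $C_s$ are those with $s\mid n$. Division by $s$ matches these indices with the set $J$ for $(a,b,t)$, taking endpoints to endpoints. As $0\in Z_n$ for all $n$, we get $U(a,b,m)^{C_s}\cong U(a,b,t)$. Under these identifications $\Phi^{C_s}$ is the map $\Phi$ for $(a,b,t)$, which we know to be a homotopy equivalence. Both $\Sigma$ and the smooth $C_m$-manifold $U$ admit $C_m$-CW structures, so the equivariant Whitehead theorem applies.

To compare with the join, let $R_n=\bR_{\geq0}\cdot O_n$ and $R=\prod_{n\in J}R_n$. Then $O$ is the set of $z\in R$ with $\|z\|=1$, where $\|z\|=\sum|z_n|$. Define $\kappa_n:\bC(n)\to R_n$ to be the identity for $\alpha<n<\beta$. If $n$ is an endpoint, each component of $\bC\setminus Z_n$ is a convex sector containing one $\zeta\in O_n$, and we put $\kappa_n(z)=\operatorname{dist}(z,Z_n)\,\zeta$ on its closure. The product $\kappa$ of these maps is equivariant and takes $U$ to $R\setminus\{0\}$. Straight line homotopies show that it is an equivariant homotopy inverse to the inclusion. Finally $R\setminus\{0\}\cong O\times\bR_{>0}$.
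\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conj}]
The maps $\zeta\mapsto\zeta^c$ and $\zeta\mapsto\zeta^d$ identify the $C_m$-sets $C_a$ and $C_b$ in the definition of $Y(a,b,m)$ with $O_\alpha$ and $O_\beta$. This identifies $Y(a,b,m)$ with the one-point compactification $R^+$, compatibly with passage to fixed points.

For $\mu\in\Delta^{m-1}$ let $\rho(\mu)$ be the least $\epsilon\geq0$ such that $\{v\mid\mu(v)>\epsilon\max\mu\}$ is empty or a face of $\Sigma$. Equivalently, $\rho(\mu)$ is the maximum of $\min_{v\in\sigma}\mu(v)/\max\mu$ over the non-empty subsets $\sigma$ which are not faces of $\Sigma$. So $\rho$ is continuous and invariant, with zero set $\Sigma$. Since $\kappa\Phi$ does not vanish on $\Sigma$, the formula
\[
 \mu\mapsto\frac{\kappa\Phi(\mu)}{\rho(\mu)+\|\kappa\Phi(\mu)\|}
\]
defines a $C_m$-map of pairs $(\Delta^{m-1},\Sigma)\to(R_{\leq1},O)$, where $R_{\leq1}=\{z\in R\mid\|z\|\leq1\}$. The two ambient spaces are equivariantly contractible, and the map of subspaces is an equivariant homotopy equivalence by Theorem \ref{t:main}. Identifying $R_{\leq1}/O$ with $R^+$ by $z\mapsto z/(1-\|z\|)$, we obtain a pointed $C_m$-equivariant homotopy equivalence
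\[
 u(a,b,m):X(a,b,m)\to Y(a,b,m),\qquad\mu\mapsto\kappa\Phi(\mu)/\rho(\mu).
\]
This implies (2). If $m=st$, each of $\Phi$, $\kappa$ and $\rho$ restricts on $C_s$-fixed points to the corresponding map for $(a,b,t)$; for $\rho$ this is clear from its first description. So (1) holds strictly.
\end{proof}

\section{Calculations for toric hypersurfaces}\label{s:binomial}
For a commutative monoid $M$, recall that $B^{cy}(M)$ is the space of finite formal sums $\sum\omega_l[\theta_l]$ with $\omega_l\in M$ and $\theta_l\in\bR/\bZ$. The circle acts by rotation, and the weight of such a sum is $\sum\omega_l$.

When $M=\bN^I$ with $I$ finite, let $T(M)=\coprod_{\omega\in M}T_\omega$, with $T_\omega=(\bR/\bZ)^{\supp\omega}$ as in the introduction. This is functorial in $M$, because homomorphisms are given by matrices with non-negative entries. There is a natural $S^1$-map
\begin{equation}\label{eq:torus}
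 B^{cy}(M)\to T(M),\qquad\sum\omega_l[\theta_l]\mapsto\sum\theta_l\omega_l\in T_{\sum\omega_l}.
\end{equation}
For $M=\bN$ and weight $n\geq1$ it is the usual projection $S^1\times_{C_n}\Delta^{n-1}\to S^1/C_n$. Both sides preserve products, so \eqref{eq:torus} is always an $S^1$-equivariant homotopy equivalence.

\begin{proof}[Proof of Theorem \ref{t:binomial}]
Let $W_\bullet$ be the two-sided bar construction with $W_q=\bN^P\times\bN^q\times\bN^Q$, where $1\in\bN$ acts by adding $f$ on the left and $g$ on the right. It is a simplicial commutative monoid with an augmentation to $\Pi$. The lifts of $w$ to $W_0$ can be listed as
\[
 \omega_k=(f_0+kf,\;g_0+(N-k)g),\qquad0\leq k\leq N,
\]
and the elements of $W_q$ over $w$ are then
\begin{equation}\label{eq:simplex}
 (f_0+k_0f,\;k_1-k_0,\ldots,k_q-k_{q-1},\;g_0+(N-k_q)g)
\end{equation}
for $0\leq k_0\leq\ldots\leq k_q\leq N$. So every fiber of $W_\bullet\to\Pi$ is a standard simplex.

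By the realization lemma, $|B^{cy}(W_\bullet)|\to B^{cy}(\Pi)$ is a weak equivalence. The natural homeomorphism $B^{cy}(M)^{C_s}\cong B^{cy}(M)$ shows that it is also one on $C_s$-fixed points, and there are no $S^1$-fixed points in non-zero weight. The degeneracy maps of $B^{cy}(W_\bullet)$ and $T(W_\bullet)$ are inclusions of unions of components, so \eqref{eq:torus} also realizes to an equivariant weak equivalence. It remains to identify the weight $w$ part of $|T(W_\bullet)|$.

The non-degenerate simplices form the tori indexed by \eqref{eq:simplex} with $k_0<\ldots<k_q$. A point of such a torus is a tuple $(\xi,\theta_1,\ldots,\theta_q,\eta)$ with $\xi\in T_{f_0+k_0f}$, $\theta_l\in\bR/\bZ$ and $\eta\in T_{g_0+(N-k_q)g}$. Its vertices are
\[
 z_l=\big(\xi+(\theta_1+\ldots+\theta_l)f,\;\eta+(\theta_{l+1}+\ldots+\theta_q)g\big)\in T_{\omega_{k_l}},
\]
and they have the same image in $G\otimes\bR/\bZ$.

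Conversely, let points $z_l\in T_{\omega_{k_l}}$ with the same image be given. As $(f,-g)$ is primitive, there are unique $\theta_l\in\bR/\bZ$ with $z_l-z_{l-1}=\theta_l(f,-g)$. We must take $\xi$ to be the $P$-component of $z_0$ and $\eta$ to be the $Q$-component of $z_q$, and the resulting tuple has the given vertices. Sending a simplex to the span of its vertices is therefore a continuous equivariant bijection from the realization, which is compact, to the fiberwise join.
\end{proof}

For the cusp we have $f=b$, $g=a$ and $G\cong\bZ$. If $ai+bj=m$, the map $(\xi,\eta)\mapsto\e(c\xi+d\eta)$ identifies the fiber of $T_{(i,j)}\to\bR/\bZ$ over $0$ with $O_{ci+dj}$. The fiberwise join is then $S^1\times_{C_m}O$. This confirms the homotopy type found in Theorem \ref{t:main} by a second argument, although it gives no information about the map $\Phi$.

\end{document}
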